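\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{claim}[theorem]{\bf Claim}
\newtheorem{conjecture}[theorem]{\bf Conjecture}

\begin{document}
\title{{\Large A short proof of the Gy\'{a}rf\'{a}s--Lehel--S\'{a}rk\"{o}zy--Schelp conjecture on Berge-cycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\'{a}rf\'{a}s, Lehel, S\'{a}rk\"{o}zy and Schelp conjectured that a large complete $r$-uniform hypergraph whose edges are colored with $r-1$ colors always has a monochromatic Hamiltonian Berge-cycle. Omidi confirmed this when the number $n$ of vertices exceeds a bound exponential in $r$. We give a short proof, using only Hall's theorem, which works for all $n>r^3-r$.

\medskip
\noindent{\small Keywords: Hamiltonian Berge-cycle, Edge-colored hypergraph, Ramsey number.}\\
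{\small AMS subject classification: 05C65, 05C45, 05D10.}
\end{abstract}

\section{\normalsize Introduction}

A {\it Berge-cycle of length $n$} consists of distinct vertices $v_1,\ldots,v_n$ and distinct edges $e_1,\ldots,e_n$ of a hypergraph such that $\{v_i,v_{i+1}\}\subseteq e_i$ for all $i$, where $v_{n+1}=v_1$. It is {\it Hamiltonian} if $v_1,\ldots,v_n$ are all the vertices of the hypergraph. We write $K_n^r$ for the complete $r$-uniform hypergraph on $n$ vertices.

The Ramsey problem for Berge-cycles asks how many vertices a colored complete hypergraph needs in order to force a monochromatic Berge-cycle of length $n$. Gy\'{a}rf\'{a}s, Lehel, S\'{a}rk\"{o}zy and Schelp predicted that, with $r-1$ colors, $n$ vertices are already enough.

\begin{conjecture}[\cite{GLSS}]\label{conj}
For each $r\geq 2$ and all $n$ large enough in terms of $r$, if the edges of $K_n^r$ are colored with $r-1$ colors, then some color class has a Hamiltonian Berge-cycle.
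\end{conjecture}

They settled the case $r=3$ in the same paper. Gy\'{a}rf\'{a}s, S\'{a}rk\"{o}zy and Szemer\'{e}di found monochromatic Berge-cycles of length at least $n-10$ for $r=4$ and $n\geq 140$ in \cite{GSS4}, and of length $(1-o(1))n$ for every $r$ in \cite{GSS}. Maherani and Omidi \cite{MO} proved the case $r=4$ for $n\geq 85$, and also the general statement with $r-2$ colors in place of $r-1$. Finally, Omidi \cite{Omidi} proved the conjecture for all $r\geq 4$ and $n>6r\binom{4r}{r-1}$. That proof, the only one known to us, analyzes the coloring by cases, builds an auxiliary graph from up to five families of edges, and verifies Chv\'{a}tal's degree condition for it. Here we give a much shorter argument, which also yields a better bound.

\begin{theorem}\label{main}
Let $r\geq 2$ and $n>r^3-r$. If the edges of $K_n^r$ are colored with $r-1$ colors, then some color class has a Hamiltonian Berge-cycle.
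\end{theorem}

For $r\geq 4$ we have $6r\binom{4r}{r-1}\geq 6r\binom{4r}{2}>r^3$, so Theorem \ref{main} contains the main theorem of \cite{Omidi}. As in that paper, let $p(r)$ be the least integer such that the conclusion of Conjecture \ref{conj} holds for all $n\geq p(r)$. Omidi expected $p(r)$ to lie far below the exponential bound, at least for small $r$. Theorem \ref{main} gives $p(r)\leq r^3-r+1$. In particular, it improves $p(4)\leq 85$ to $p(4)\leq 61$.

\section{\normalsize Definitions and preliminaries}

Throughout, $n>r\geq 2$, the vertex set of $K_n^r$ is $V$, and its edges are colored with $1,\ldots,r-1$. For $S\subseteq V$, let $d_i(S)$ be the number of edges of color $i$ that contain $S$. Thus $d_i(T)\leq d_i(S)$ whenever $S\subseteq T$. The word {\it edge} always refers to an edge of $K_n^r$. The {\it pairs} of a cyclic ordering of $V$ are its $n$ sets of two consecutive vertices.

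We need two lemmas. The first is due to Gy\'{a}rf\'{a}s, S\'{a}rk\"{o}zy and Szemer\'{e}di \cite{GSS4} (see \cite{MO} for general $r$), and we include its proof.

\begin{lemma}\label{hall}
If every pair $P$ of some cyclic ordering of $V$ satisfies $d_i(P)\geq r-1$, then there is a Hamiltonian Berge-cycle of color $i$.
\end{lemma}

\begin{proof}
Since $r<n$, an edge contains at most $r-1$ pairs of the ordering. Hence, for any $k$ of the pairs, at least $k$ edges of color $i$ contain one or more of them. By Hall's theorem \cite{Hall}, we can choose for each pair an edge of color $i$ containing it, so that the chosen edges are distinct.
\end{proof}

\begin{lemma}\label{order}
If $U,W\subseteq V$, $|U|>n/2$ and $|W|\geq n/2$, then $V$ has a cyclic ordering in which every pair meets both $U$ and $W$.
\end{lemma}

\begin{proof}
Passing to subsets, we may assume that $|U|=\lfloor n/2\rfloor+1$ and $|W|=\lceil n/2\rceil$. Then $|U|+|W|=n+1$, so $U\cap W$ has exactly one more vertex than $V\setminus(U\cup W)$. List the vertices of these two sets alternately, beginning and ending in $U\cap W$. Then list the vertices of $U\setminus W$ and $W\setminus U$ alternately, which is possible because their sizes differ by at most one. Each pair of the resulting cyclic ordering either meets $U\cap W$ or has one vertex in $U\setminus W$ and the other in $W\setminus U$.
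\end{proof}

\section{\normalsize Outline of the proof}

We choose a color at the outset, named $r-1$, such that every vertex lies in an $(r-1)$-set contained in at least $r^2+r$ edges of this color (Claim \ref{color}). Suppose that none of the other colors has a Hamiltonian Berge-cycle. Treating them one at a time, we show that more than half of the vertices lie in an $(r-1)$-set contained in very few edges of those colors (Claim \ref{half}). Almost all edges through such a set have color $r-1$. We then order $V$ cyclically so that every pair contains one of these vertices, and give the pairs distinct edges of color $r-1$, reversing a segment of the ordering at each step (Claim \ref{cycle}).

Small sets that are rare in many colors are the main tool of \cite{MO} and \cite{Omidi}, and both papers use the count in Claim \ref{color}. A similar choice of color is made for infinite hypergraphs in \cite{BCF}. The existence of one set of the kind considered in Claim \ref{half} goes back to \cite[Claim 2.3]{MO}. The new point is that such sets cover more than half of $V$, a stronger statement that has an easy induction. The reversal of a segment is the classical exchange of Ore \cite{Ore}, used here as in the closure method of Bondy and Chv\'{a}tal \cite{BC}.

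\section{\normalsize The proof}

{\it Proof of Theorem \ref{main}.} Let $n>r^3-r$. We begin by choosing the color.

\begin{claim}\label{color}
The colors can be renamed so that every vertex lies in an $(r-1)$-set $L$ with $d_{r-1}(L)\geq r^2+r$.
\end{claim}

\begin{proof}[Proof of Claim \ref{color}]
Otherwise, for each color $i$ there is a vertex $x_i$ such that $d_i(L)\leq r^2+r-1$ for all $(r-1)$-sets $L$ containing $x_i$. Take an $(r-1)$-set $L$ containing all of $x_1,\ldots,x_{r-1}$. Counting the edges through $L$ gives
\[
n-r+1=\sum_{i=1}^{r-1}d_i(L)\leq (r-1)(r^2+r-1).
\]
Thus $n\leq r^3-r$, a contradiction.
\end{proof}

We may assume that there is no Hamiltonian Berge-cycle in any of the colors $1,\ldots,r-2$. For $0\leq q\leq r-2$, call a set $S\subseteq V$ {\it $q$-thin} if
\[
|S|=q+1\qquad\text{and}\qquad d_i(S)\leq r-2\quad\text{for all }1\leq i\leq q.
\]
Let $U_q$ be the union of all $q$-thin sets.

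\begin{claim}\label{half}
$|U_q|>n/2$ for every $0\leq q\leq r-2$.
\end{claim}

\begin{proof}[Proof of Claim \ref{half}]
We use induction on $q$. Every singleton is $0$-thin, so $U_0=V$. Let $q\geq 1$, and suppose that $|U_{q-1}|>n/2$ but $|U_q|\leq n/2$. By Lemma \ref{order}, there is a cyclic ordering of $V$ in which every pair meets both $U_{q-1}$ and $V\setminus U_q$.

Let $P$ be any of its pairs. Then $P$ meets some $(q-1)$-thin set $S$, so $S\cup P$ is contained in a set $T$ of size $q+1$. For $1\leq i<q$ we have $d_i(T)\leq d_i(S)\leq r-2$. But $T$ is not $q$-thin, because $P$ has a vertex outside $U_q$. Hence $d_q(P)\geq d_q(T)\geq r-1$. Lemma \ref{hall} now gives a Hamiltonian Berge-cycle of color $q$, contrary to our assumption.
\end{proof}

\begin{claim}\label{cycle}
Color $r-1$ has a Hamiltonian Berge-cycle.
\end{claim}

\begin{proof}[Proof of Claim \ref{cycle}]
A {\it partial cycle} is a cyclic ordering of $V$ together with an assignment of distinct edges of color $r-1$ to some of its pairs, each edge containing the pair to which it is assigned. The remaining pairs are its {\it gaps}. There is a partial cycle all of whose gaps meet $U_{r-2}$: by Claim \ref{half} we may apply Lemma \ref{order} with $U=U_{r-2}$ and $W=V$, and assign no edges at all. Among all partial cycles with this property, choose one with the fewest gaps. We show that it has none.

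Suppose that it has a gap. Write the ordering as $v_1,\ldots,v_n$, in a suitable direction, so that $\{v_n,v_1\}$ is a gap and $v_1\in U_{r-2}$. Let $K$ be an $(r-2)$-thin set containing $v_1$, and let $L$ be a set containing $v_n$ as in Claim \ref{color}. Both sets have size $r-1$. For $1\leq j\leq n-1$, put
\[
e_j=K\cup\{v_{j+1}\},\qquad f_j=L\cup\{v_j\}.
\]
Those $e_j$ that have size $r$ are pairwise distinct, and the same holds for the $f_j$. Since $v_n\in L$, there are $d_{r-1}(L)\geq r^2+r$ indices $j$ for which $f_j$ is an edge of color $r-1$. From these we discard the indices of the following four kinds.
\begin{itemize}
\item $e_j$ is not an edge, that is, $v_{j+1}\in K$. There are at most $r-2$ such indices, since $v_1\in K$.
\item $e_j$ is an edge of one of the colors $1,\ldots,r-2$. There are at most $(r-2)^2$ such indices, since $K$ is $(r-2)$-thin.
\item $e_j$ or $f_j$ is already assigned to a pair. A pair contained in $e_j$ must meet $K$, and at most $2(r-1)$ pairs of the ordering meet $K$. The same applies to $f_j$ and $L$. So there are at most $4(r-1)$ such indices.
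\item $e_j=f_j$. Since $v_j\notin L$ and $v_j\neq v_{j+1}$, this forces $K\setminus L=\{v_j\}$. So there is at most one such index.
\end{itemize}
We have discarded at most
\[
(r-2)+(r-2)^2+4(r-1)+1=r^2+r-1
\]
indices, so some index $j$ remains. For this $j$, the sets $e_j$ and $f_j$ are distinct unassigned edges of color $r-1$. Consider the cyclic ordering
\[
v_1,v_2,\ldots,v_j,v_n,v_{n-1},\ldots,v_{j+1}.
\]
Its pairs are obtained from the old ones by removing $\{v_j,v_{j+1}\}$ and $\{v_n,v_1\}$ and then adding $\{v_1,v_{j+1}\}$ and $\{v_j,v_n\}$. (If $j=1$ or $j=n-1$, the same two pairs are removed and added.) Assign $e_j$ to $\{v_1,v_{j+1}\}$ and $f_j$ to $\{v_j,v_n\}$, and leave the other $n-2$ pairs as they were. The gap $\{v_n,v_1\}$ has disappeared and no new gap has been created. This contradicts the choice of the partial cycle.

Hence there are no gaps, and the partial cycle is a Hamiltonian Berge-cycle of color $r-1$.
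\end{proof}

Theorem \ref{main} follows. \qed

\end{document}
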